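\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\overline N}

\title{A sharp fixed-size spectral Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the spectral radius of an $m$-edge graph with no $k$ vertex-disjoint copies of $K_s$, where $k$ may grow with $m$. For every $\eps>0$, every large $s$ and every large $m$, we obtain the sharp bound and all equality cases whenever $\sqrt{2m}\ge(s+\eps)k$. This is nearly the whole range in which the constraint matters, since it has no effect when $m\le\binom{sk-1}2$. There are exactly $s-1$ extremal families: a clique of order $(s-p)k-1$ joined to a regular complete $p$-partite graph, for $1\le p\le s-1$. We also locate the transitions between them. For every $s\ge4$ we show that the family $p=s-1$ gives the sharp bound once $m\ge C_sk^2$. For $s\ge4$, this bound is new even when $k=2$.
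\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a graph $G$ we write $n$ for its order, $m$ for its size, and $\lambda=\lambda(G)$ for the largest eigenvalue of its adjacency matrix. A vertex $v$ has neighborhood $N(v)$ and degree $d_v$. We put $\Nb(v)=V(G)\setminus N(v)$, so that $v\in\Nb(v)$.

The join of $G$ and $H$ is $G\vee H$. The complete $p$-partite graph with parts of size $b$ is $K_p(b)$; in particular, $K_1(b)$ is an independent set. A graph is \emph{$kK_s$-free} if it has no $k$ pairwise vertex-disjoint copies of $K_s$.

\subsection{Disjoint cliques in graphs of fixed order}

The Hajnal--Szemer\'edi theorem \cite{HS} gives the minimum degree that forces $kK_s$. For fixed $k$ and large $n$, the $kK_s$-free graph with the most edges is the join of $K_{k-1}$ with an $(s-1)$-partite Tur\'an graph \cite{Moon,Sim}. Ni, Wang and Kang \cite{NWK} showed that this graph also has the largest spectral radius.

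When $k$ is proportional to $n$, several constructions compete. Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} solved the edge problem for triangles and large $n$. Hou, Hu, Liu and Zhang \cite{HHLZ} solved it asymptotically for $K_4$.

\subsection{The Brualdi--Hoffman--Tur\'an problem}

In the fixed-size problem one prescribes $m$ and leaves $n$ free. With no forbidden subgraph, the maximum of $\lambda$ was found by Brualdi and Hoffman \cite{BH} and by Rowlinson \cite{Row}. Nikiforov \cite{Nik} proved the sharp bound for $K_s$-free graphs. Li, Liu and Zhang \cite{LLZ1,LLZ2} proved asymptotic and stability theorems for every fixed non-bipartite forbidden graph, and sharp bounds for color-critical ones.

Das and Yamini \cite{DY}, extending the case $k=2$ of Wang, Jia and Ni, proved that for fixed $k$ and large $m$ every $kK_3$-free graph satisfies
\[
\lambda\le k-1+\sqrt{m-k(k-1)}.
\]
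Equality holds for $K_{2k-1}\vee K_1(b)$. Gao, Li and Yu \cite{GLY} treated the sizes at which this bound is not attained. Das and Yamini \cite[Problem 2]{DY} asked what happens for $kK_s$ with $s\ge4$ and $k$ fixed. We prove the corresponding sharp bound, and we let $k$ grow with $m$.

\subsection{Main results}

For $1\le p\le s-1$ put
\[
a=a_p=(s-p)k-1,\qquad G_p(b)=K_a\vee K_p(b).
\]
Every $K_s$ in $G_p(b)$ uses at least $s-p$ vertices of $K_a$, so $G_p(b)$ is $kK_s$-free. Its size and spectral radius are determined by
\begin{equation}\label{eq:model}
2m=(a+pb)^2-a-pb^2,\qquad \frac a{\lambda+1}+\frac{pb}{\lambda+b}=1 .
\end{equation}
Given $m>\binom a2$, solve the first equation for a real $b>0$, and let $\Lambda_p(m)$ be the positive solution $\lambda$ of the second. Equivalently, $\Lambda_p(m)$ is the larger root of $(\lambda-a+1)(\lambda-(p-1)b)=apb$.

\begin{theorem}\label{thm:main}
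For every $\eps\in(0,1]$ there is $s_0$ such that for each $s\ge s_0$ there is $m_0$ with the following property. Let $k\ge1$ and $m\ge m_0$ satisfy $\sqrt{2m}\ge(s+\eps)k$. Then every $kK_s$-free graph $G$ with $m$ edges satisfies
\[
\lambda(G)\le\Lambda:=\max_{1\le p\le s-1}\Lambda_p(m).
\]
Equality holds if and only if, up to isolated vertices, $G\cong G_p(b)$ for an integer $b$ and an index $p$ attaining the maximum. Every index $p$ attaining the maximum satisfies
\begin{equation}\label{eq:phases}
s+\sqrt{p(p-1)}-O_\eps(1/s)\ \le\ \frac{\Lambda}{k}\ \le\ s+\sqrt{p(p+1)}+O_\eps(1/s),
\end{equation}
where the upper bound is omitted for $p=s-1$. Each of the $s-1$ families contains infinitely many equality cases.
\end{theorem}

The threshold $m_0$ does not depend on $k$. If $m\le\binom{sk-1}2$, the unrestricted maximizer of \cite{BH,Row} has fewer than $sk$ non-isolated vertices and is therefore $kK_s$-free. So only an interval of length about $\eps k$ in $\sqrt{2m}$ is left open. Some such interval must be excluded. If $2m=(s^2+\frac12+o(1))k^2$ and $k\to\infty$, then $K_{sk-1}$ together with isolated edges has spectral radius larger than $\Lambda$, as one sees from \eqref{eq:Rp} below at $\kappa=1/s$.

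For the last family we do not need $s$ to be large.

\begin{theorem}\label{thm:all}
For every $s\ge4$ there is $C_s$ such that the following holds for all $k\ge1$ and $m\ge C_sk^2$. Every $kK_s$-free graph $G$ with $m$ edges satisfies $\lambda(G)\le\Lambda_{s-1}(m)$. Equality holds if and only if, up to isolated vertices, $G\cong K_{k-1}\vee K_{s-1}(b)$ for an integer $b$.
\end{theorem}

Thus triangles are exceptional. For fixed $k$, the extremal family is $p=1$ when $s=3$ and $p=s-1$ when $s\ge4$.

As in \cite{DY}, our bounds are attained only when $b$ is an integer. For the other sizes they determine the maximum to within an additive $s$: round $b$ down and add isolated edges. We do not determine the exact maximum at those sizes.

\subsection{Why the known stability theorems are insufficient}

The stability theorem of \cite{LLZ1} concerns a fixed forbidden graph and yields a Tur\'an graph. When $k$ has order $\sqrt m$, the graphs $G_p(b)$ are far from Tur\'an graphs and from one another.

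There is also a close competitor that is not complete multipartite:
\begin{equation}\label{eq:rival}
(K_{2k-1}\cup zK_1)\vee K_{s-2}(b).
\end{equation}
It is $kK_s$-free, since each $K_s$ uses an edge of $K_{2k-1}$. When $n/k$ tends to a limit strictly between $2s-2$ and $2s-\frac32$, a suitable graph \eqref{eq:rival} has more edges than every $G_p(b)$ of the same order. So the fixed-order and fixed-size problems have different lists of extremal graphs. Excluding \eqref{eq:rival} requires an estimate of $2m/\lambda^2$ that is accurate to order $s^{-3}$.

\subsection{Proof strategy}

We regard the Perron vector as a probability measure. An exact identity then writes $2m/\lambda^2-1$ as the measure of the non-edges plus a nonnegative correction.

We delete vertices and copies of $K_s$ for as long as this lowers a suitable potential. When no such move remains, the marginal costs of the vertices form a fractional cover of the copies of $K_s$. We test this cover on one lexicographically chosen clique. The test selects $p$ and shows that the graph is close to $G_p(b)$. A tiling argument and a pointwise rational inequality then give the exact bound.

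The passage from stability to an exact result follows Simonovits \cite{Sim}. The choice of the clique is modeled on Erd\H{o}s's degree-majorization proof of Tur\'an's theorem \cite{Erd}. Fractional covers are a standard tool for tilings; see, for example, \cite{HHP}.

Section~2 contains the preliminaries, Section~3 the reductions, and Section~4 the proofs of the two theorems.

\section{Preliminaries}

Fix $\eps\in(0,1]$ and $s\ge4$, and put
\[
r=s-1,\qquad \kappa_0=\frac1{s+\eps/2},\qquad \kappa_1=\frac1{s+\eps/4}.
\]
We say that $s$ is \emph{large} if $s\ge s_0(\eps)$. We work with sequences of graphs for which $\lambda\to\infty$ while $s$ stays fixed. The notation $o(\cdot)$ refers to such a sequence, and statements are meant for all sufficiently late terms. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\eps$. Constants in $O_*(\cdot)$ and $\Omega_*(\cdot)$ may depend on $s$ and on the sequence, but not on the term.

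We use four known results.

\begin{proposition}\label{prop:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite{Nik}} A $K_s$-free graph satisfies $\lambda^2\le(1-1/r)2m$.
\item \textup{\cite{LLZ1}} If $s\ge4$, a $K_s$-free graph with $\lambda^2\ge(1-1/r-o(1))2m$ differs in $o(m)$ edges from an $r$-partite Tur\'an graph on a subset of its vertices.
\item \textup{(Erd\H{o}s--Simonovits; see \cite{Sim})} A $K_{p+1}$-free graph with $(1-1/p-o(1))n^2/2$ edges differs in $o(n^2)$ edges from the $p$-partite Tur\'an graph.
\item \textup{\cite{HS}} If $l\mid n$ and the minimum degree is at least $(1-1/l)n$, then the vertices can be partitioned into copies of $K_l$.
\end{enumerate}
\end{proposition}

Let $G$ have an edge. Take a nonnegative eigenvector $x$ for $\lambda$, supported on one component and scaled so that $\sum_vx_v=\lambda$. Then $\mu(v)=x_v/\lambda$ is a probability measure. We write $\int_Sf=\sum_{v\in S}f(v)\mu(v)$, and omit $S$ when $S=V(G)$. The eigenequation reads $x_v=\mu(N(v))$, so $x_v\le1$ and $x_v\le d_v/\lambda$. Put
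\[
t_v=1-x_v=\mu(\Nb(v)),\qquad Q=\int t,\qquad R=\frac{2m}{\lambda^2}.
\]
Then $\sum_vx_v^2=\lambda(1-Q)$. If $G$ is connected, also put $h_v=t_v/x_v$ and $B=\int h$.

\begin{lemma}[Defect identity]\label{lem:identity}
If $G$ is connected, then
\[
\frac{d_v}\lambda=1+B-t_v-\int_{\Nb(v)}h,\qquad
R=1+Q+\sum_v\sum_{u\in N(v)}h_uh_v\,\mu(u)\mu(v).
\]
For every graph with an edge, $R\ge1+Q$.
\end{lemma}

\begin{proof}
We have $1/\lambda=(1+h_u)\mu(u)$. Summing over $u\in N(v)$ gives the first formula. Similarly,
\[
R=\sum_v\sum_{u\in N(v)}(1+h_u)(1+h_v)\mu(u)\mu(v).
\]
The constant term contributes $\int x=1-Q$, and each linear term contributes $\int xh=Q$. For a disconnected graph, apply this to the component supporting $x$.
\end{proof}

\begin{lemma}[Deletion]\label{lem:delete}
Let $z=x/\|x\|$, let $S\subseteq V(G)$, and suppose that $\zeta=\sum_{v\in S}z_v^2<1$. Then $\lambda(G-S)\ge\lambda-\lambda\zeta/(1-\zeta)$. In particular, if $R\le1.6$ and $|S|=o(\lambda)$, then
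\[
\lambda(G-S)\ge\lambda-\bigl(1+O(|S|/\lambda)\bigr)\frac{\sum_{v\in S}x_v^2}{1-Q}.
\]
\end{lemma}

\begin{proof}
The restriction of $z$ to $G-S$ has Rayleigh quotient at least $\lambda(1-2\zeta)/(1-\zeta)$. For the second claim use $z_v^2=x_v^2/(\lambda(1-Q))$ and $Q\le R-1$.
\end{proof}

We next describe the target graphs. In \eqref{eq:model}, both $m$ and $\lambda$ increase strictly with $b$. Let $M_p(\lambda)$ denote $2m$ as a function of $\lambda$. Thus $\lambda\ge\Lambda_p(m)$ if and only if $2m\le M_p(\lambda)$. For example,
\begin{equation}\label{eq:M1}
M_1(\lambda)=\lambda^2+(\lambda-a_1+1)^2+a_1-1.
\end{equation}
For $0\le\kappa\le1/s$ put
\[
\sigma=1-s\kappa,\qquad T_p=\sigma+p\kappa,\qquad \tau_p=T_p/p,\qquad q_p=T_p\tau_p .
\]
Note that $\tau_p\ge1/s$. If $\lambda\to\infty$ and $k/\lambda\to\kappa$, then \eqref{eq:model} and \eqref{eq:M1} give
\begin{equation}\label{eq:Rp}
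\frac{M_p(\lambda)}{\lambda^2}\to R_p(\kappa):=1+p\tau_p^2+\frac{p(p-1)\tau_p^4}{(1-\tau_p)^2},
\end{equation}
where the last term is absent for $p=1$. Each $R_p$ is smooth on $[0,1/s]$ and has negative derivative. Put $R_*=\min_{1\le p\le r}R_p$. Then $R_*(0)=r/(r-1)$, and this value is attained only by $p=r$.

We can write $R_p=1+D(q_p,\tau_p)$, where
\[
D(q,t)=q+\frac{q(q-t^2)}{(1-t)^2},\qquad \frac{\partial D}{\partial t}=\frac{2q(q-t)}{(1-t)^3}.
\]
If $q,q',t,t'$ are nonnegative and $O(1/s)$, and $s$ is large, it follows that
\begin{equation}\label{eq:D}
D(q,t)-D(q',t')=(1+O(1/s))(q-q')+O(q'/s)\,|t-t'|.
\end{equation}

\begin{lemma}[Target graphs]\label{lem:target}
Let $s$ be large and $0<\kappa\le\kappa_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma\le r\kappa$, then $R_*-1\le(1+O(1/s))\,2\kappa(2\sigma+\kappa)$. In every case $R_*-1=O(\sigma/s)$.
\item If $R_p=R_*$, then $\tau_p=O(1/s)$ and $\sigma/\kappa\ge(1-O(s^{-2}))\sqrt{p(p-1)}$. If also $p<r$, then $\sigma/\kappa\le(1+O(s^{-2}))\sqrt{p(p+1)}$.
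\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\kappa\le\kappa_1$ gives $\kappa=O(\sigma)$. If $\sigma\le r\kappa$, take $p=\lceil\sigma/\kappa\rceil$, for which $\tau_p\le2\kappa$ and $T_p\le2\sigma+\kappa$. Otherwise $\sigma>1/3$, and we use $R_*\le r/(r-1)$. This proves (i).

If $R_p=R_*$, then $\sigma\tau_p\le q_p\le R_p-1=O(\sigma/s)$. For $p'=p\pm1$ in $[1,r]$ we have $\tau_{p'}\le2\tau_p$ and
\[
q_{p'}-q_p=\pm\Bigl(\kappa^2-\frac{\sigma^2}{pp'}\Bigr),\qquad |\tau_{p'}-\tau_p|=\frac\sigma{pp'}.
\]
Since $R_{p'}\ge R_p$, equation \eqref{eq:D} gives $q_{p'}-q_p\ge-O(s^{-2})\sigma^2/(pp')$. This proves (ii).
\end{proof}

\section{The reduction}

Given a limiting value $\kappa^*$ and an index $p$, put
\[
\bar a=(s-p)\kappa^*,\qquad \bar t=\tau_p(\kappa^*),\qquad \bar b=\frac{\bar t}{1-\bar t}.
\]
Call a sequence of graphs \emph{$p$-close} if it differs in $o(\lambda^2)$ edges from the join of a clique of order $(\bar a+o(1))\lambda$ with a complete $p$-partite graph whose parts have size $(\bar b+o(1))\lambda$.

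Call a connected graph \emph{$\kappa$-critical} if there is a real $\alpha$ such that the numbers $c_v=\alpha x_v^2-d_v/\lambda$ are nonnegative and
\begin{equation}\label{eq:critical}
0<\frac1\lambda\sum_vc_v\le\kappa\sum_{v\in K}c_v\qquad\text{for every copy $K$ of $K_s$.}
\end{equation}

In Lemmas \ref{lem:linear}--\ref{lem:close} we assume that $s$ is large and that $G$ is a sequence of $\kappa$-critical graphs with
\begin{equation}\label{eq:setting}
\kappa\to\kappa^*\in(0,\kappa_1),\qquad R\le R_*(\kappa)+o(1).
\end{equation}
Then $R<r/(r-1)$, so $G$ contains $K_s$ by Proposition \ref{prop:known}(i). Also $Q\le R-1=O(\sigma/s)$.

The first lemma turns criticality into a bound on the measure of each set $\Nb(v)$.

\begin{lemma}[Linearization]\label{lem:linear}
There are $0<\tau=O(1/s)$ and $g:V(G)\to[0,1]$ such that, with $T=\int g$ and $\Gamma=\int g(1-g)$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
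\item For every $v$, we have $\tau g(v)-t_v\ge(1-O(1/s))\int_{\Nb(v)}(\tau-t)\ge0$.
\item For every copy $K$ of $K_s$, the sum $g(K)=\sum_{v\in K}g(v)$ satisfies $g(K)<s$ and $T\ge\sigma+\kappa g(K)$.
\item We have $\tau T-Q\le4\tau^2\Gamma$ and $R\ge1+D(\tau T,\tau)-O(\tau^2\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $c_v\ge0$ and $d_v/\lambda\ge x_v$ we get $\alpha x_v\ge1$ and $c_v\le\alpha-1$. Hence \eqref{eq:critical} gives $\alpha(1-Q)-R\le(1-\sigma)(\alpha-1)$, that is,
\[
(\alpha-1)(\sigma-Q)\le R-1+Q=O(\sigma/s).
\]
So $1\le\alpha\le1+O(1/s)$, and every $t_v$ is $O(1/s)$.

Let $\psi(y)=\alpha(1-y)^2-1-B+y/(1-y)$. On $[0,1/10]$ we have $\psi'\le-1/2$ and $\psi'(y)=-1+O(y+1/s)$. If $v$ maximizes $t_v$, then $\psi(t_v)\ge c_v\ge0$ by Lemma \ref{lem:identity}. Also $c_*:=\psi(0)\le\alpha-1$. Therefore $\psi$ has a root $\tau$ with
\[
0<\max_vt_v\le\tau=O(1/s),\qquad c_*=(1+O(1/s))\tau .
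\]
Put $h_0=\tau/(1-\tau)$ and $g(v)=1-c_v/c_*\le1$. Comparing the leading coefficients and the values at $0$ and $\tau$ shows that
\[
\alpha(1-y)^2-1-B+(1+h_0)y=c_*(1-y/\tau)-\alpha y(\tau-y).
\]
Set $y=t_v$ and use Lemma \ref{lem:identity} to obtain
\begin{equation}\label{eq:star}
\frac{c_*}\tau\bigl(\tau g(v)-t_v\bigr)=\alpha t_v(\tau-t_v)+\int_{\Nb(v)}(h_0-h).
\end{equation}
Since $h_0-h_u=(1+O(1/s))(\tau-t_u)$, this proves (a) and shows that $g\ge0$.

As $\mu(v)\le1/\lambda$, dividing \eqref{eq:critical} by $c_*$ gives $g(K)<s$ and $1-T\le\kappa(s-g(K))$. This is (b).

Let $\Delta=\int t(\tau-t)$. Integrating \eqref{eq:star} gives $\tau T-Q\le3\Delta$. Pointwise,
\[
t(\tau-t)\le\tau^2g(1-g)+\tau(\tau g-t),
\]
so $\Delta\le\tau^2\Gamma+3\tau\Delta$. Thus $\tau T-Q\le3\Delta\le4\tau^2\Gamma$. It follows that
\[
B=\int t(1+h)\ge(1+h_0)Q-2\Delta\ge h_0T-O(\tau^2\Gamma).
\]
Lemma \ref{lem:identity} gives $R\ge1+Q+B^2-h_0^2Q$. Since $Q\le\tau T$ and $D(\tau T,\tau)=\tau T+h_0^2T(T-\tau)$, part (c) follows.
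\end{proof}

Since $\Gamma\le T$ and $Q\le R-1$, part (c) also gives
\begin{equation}\label{eq:crude}
\tau T\le(1+O(1/s))(R_*-1).
\end{equation}

Choose a copy $K=\{v_1,\dots,v_s\}$ of $K_s$ whose sequence $g_1\ge\dots\ge g_s$ of values $g_i=g(v_i)$ is lexicographically largest. Put $P=g(K)$, and let $X$ be the common neighborhood of $K$. For a vertex $u$ let
\[
J(u)=\{i:u\in\Nb(v_i)\},\qquad i(u)=\min(J(u)\cup\{s\}).
\]
Call $u$ \emph{bad} if $g(u)>g_{i(u)}$, and \emph{good} otherwise. Let $j$ be the least value of $|J(u)|$ over bad vertices, with $j=\infty$ if there are none.

By the choice of $K$, a bad vertex $u$ lies in no $K_s$ together with $v_1,\dots,v_{i(u)-1}$. We record three consequences.

First, $|J(u)|\ge2$, since otherwise $u$ could replace $v_{i(u)}$ in $K$.

Second, $X\cap N(u)$ contains no clique of order $|J(u)|-1$. Every set $\Nb(v)$ has measure at most $\tau$, so a greedy choice would find such a clique if $\mu(X)>(|J(u)|-1)\tau$. Moreover $\mu(X)\ge1-\tau P$.

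Third, if $r\tau<1$, then every smaller clique extends greedily to a $K_s$, and no vertex is bad.

Hence, if bad vertices exist,
\begin{equation}\label{eq:bad}
j\ge2,\qquad j\tau\ge1-\tau P,\qquad \tau\ge1/r .
\end{equation}

\begin{lemma}[Choice of $p$]\label{lem:level}
There are $p\in\{0,\dots,r\}$, $\xi\ge0$ and a partition $V(G)=C\cup U$ such that, with
\[
\delta_1=\sum_{i\le p}(1-g_i),\qquad\delta_2=\sum_{i>p}g_i,\qquad\Sigma=\xi+\kappa\delta_1+\kappa\delta_2,
\]
we have
\begin{gather}
\mu(U)=T_p+\xi\le\tau(p-\delta_1+\delta_2/j),\label{eq:U}\\
T\ge T_p+\kappa(\delta_2-\delta_1),\label{eq:T}\\
\Gamma\le\int_Cg+\int_U(1-g)\le\Sigma.\label{eq:Gamma}
\end{gather}
\end{lemma}

\begin{proof}
For $0\le i\le s$ let $C_i$ be the set of good vertices $u$ with $i(u)>i$. Put $\xi_i=(s-i)\kappa-\mu(C_i)$, so that $\xi_s=0$. Set $g_0=1$ and $g_{s+1}=0$. By the definition of good vertices and Lemma \ref{lem:linear}(b),
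\[
\sum_{i=0}^r(g_i-g_{i+1})\mu(C_i)\le\int(1-g)\le\kappa(s-P)=\sum_{i=0}^r(g_i-g_{i+1})(s-i)\kappa .
\]
Since $g_s<1$, the number $\xi=\max_{0\le i\le r}\xi_i$ is nonnegative. Choose $p\le r$ with $\xi_p=\xi$, and let $C=C_p$. Then $\mu(U)=T_p+\xi$.

A vertex of $U$ either lies in $\Nb(v_i)$ for some $i\le p$, or is bad and lies in at least $j$ of the sets $\Nb(v_i)$ with $i>p$. As $\mu(\Nb(v_i))\le\tau g_i$, this proves \eqref{eq:U}. Inequality \eqref{eq:T} is Lemma \ref{lem:linear}(b).

The maximality of $\xi_p$ gives $\mu(C_p\setminus C_i)\le(i-p)\kappa$ for $p<i\le s$. Hence
\[
\int_Cg\le\sum_{i=p+1}^s(g_i-g_{i+1})\mu(C_p\setminus C_i)\le\kappa\delta_2 .
\]
Finally, $\int_U(1-g)=\mu(U)-T+\int_Cg\le\xi+\kappa\delta_1$ by \eqref{eq:T}. This proves \eqref{eq:Gamma}.
\end{proof}

The next lemma limits the effect of bad vertices. Its last case excludes the competitor \eqref{eq:rival}.

\begin{lemma}[Bad vertices]\label{lem:bad}
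We have $p\ge1$, $p\kappa=O(\sigma)$, $\tau_p\le2\tau$ and $\tau_p/j\le0.8\kappa$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma\le1/10$, so that $\kappa\ge0.9/s$. Since $\kappa P\le T$, inequality \eqref{eq:crude} and Lemma \ref{lem:target}(i) give $\tau P\le5(\sigma+\kappa)$. Thus $\tau P\le0.6$ and $\tau P=O(\sigma)$. By \eqref{eq:bad}, $1/j=O(1/s)$. Now \eqref{eq:U} gives
\[
p\kappa\le\tau P=O(\sigma),\qquad T_p\le p\tau+O(\sigma/s)\le p\tau+T_p/2.
\]
So $p\ge1$, $\tau_p\le2\tau$ and $\tau_p/j=O(s^{-2})$, as required.

Now let $\sigma>1/10$. Then $p\kappa<10\sigma$. If $j=\infty$, the other claims follow from \eqref{eq:U}. So assume that bad vertices exist. Then $\tau\ge1/r$. Put $y=r\kappa<0.9$. By \eqref{eq:U},
\begin{equation}\label{eq:sigma}
\sigma\le(\tau-\kappa)(p-\delta_1)+\tau\delta_2/j .
\end{equation}

\medskip\noindent\emph{Case 1: $y\le0.49$.}
Here $\tau\ge2\kappa$, so \eqref{eq:sigma} gives $\sigma\le(\tau-\kappa)P$. Put $e=\tau-\tau_r$. Since $\tau_r=(1-\kappa)/r$, we have $e\ge\kappa/r$. Using $\tau_r-\kappa=\sigma/r$, we get
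\[
\tau(T-T_r)\ge\tau\kappa\sigma\Bigl(\frac1{\tau-\kappa}-\frac1{\tau_r-\kappa}\Bigr)
=-\frac{y\tau e}{\tau-\kappa}\ge-\frac{ye}{1-y}\ge-\frac{49}{51}\,e.
\]
Therefore
\[
\tau T-q_r=\tau(T-T_r)+(1-\kappa)e\ge e/30,
\qquad
\tau\Gamma\le\tau(1-T)\le\tau\kappa+e=O(e).
\]
Lemma \ref{lem:linear}(c) and \eqref{eq:D} yield $R\ge R_r+e/40\ge R_r+\kappa/(40r)$. This contradicts \eqref{eq:setting}.

\medskip\noindent\emph{Case 2: $y>0.49$ and $j\ge3$.}
We have $R_*-1\le4.01\kappa\sigma$. For $\sigma\le y$ this follows from Lemma \ref{lem:target}(i). For $\sigma>y$, both $\sigma$ and $y$ lie in $[0.49,0.51]$, and we use $q_r=\kappa(\sigma+y)^2/y\le4.002\kappa\sigma$.

Put $\rho=\tau/\kappa>10/9$, $A_1=\tau(p-\delta_1)/\sigma$ and $A_2=\tau\delta_2/\sigma$. Then \eqref{eq:sigma}, \eqref{eq:crude} and $T\ge\sigma+\kappa P$ give
\[
1\le(1-1/\rho)A_1+A_2/3,\qquad \rho+A_1+A_2\le4.02.
\]
If $\rho\le3/2$, the first inequality gives $A_1+A_2\ge3$, contrary to the second. So $\rho>3/2$. Eliminating $A_1$ gives
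\[
\frac{(\rho-2)^2}{\rho-1}+\Bigl(1-\frac\rho{3(\rho-1)}\Bigr)A_2\le0.02 .
\]
Hence $1.8<\rho<2.2$ and $A_2\le0.08$. By \eqref{eq:U}, $T_p\le p\tau+0.03T_p$. So $p\ge1$ and $\tau_p\le\tau/0.97\le2.3\kappa$, and the claims follow.

\medskip\noindent\emph{Case 3: $y>0.49$ and $j=2$.}
Take a bad vertex $u$ with $|J(u)|=2$. Put $\gamma=\sum_{i\in J(u)}g_i$ and $e=\tau-1/r\ge0$. The vertices $u$ and $v_i$, $i\notin J(u)$, form a $K_r$ with no common neighbor. Therefore
\begin{equation}\label{eq:stuck}
1\le t_u+\tau(P-\gamma).
\end{equation}
As $t_u\le\tau$ and $q_r=(1-\kappa)^2/r$, this gives
\begin{equation}\label{eq:excess}
\tau T-q_r\ge\tau\sigma+\kappa(1-\tau+\tau\gamma)-q_r
=(\sigma-\kappa)e+\kappa\tau\gamma-\kappa^2/r .
\end{equation}
It also gives $P\ge1/\tau-1\ge r-1-r^2e$, so
\begin{equation}\label{eq:oneminusT}
\Gamma\le1-T\le\kappa(2+r^2e).
\end{equation}
Insert \eqref{eq:excess} and \eqref{eq:oneminusT} into Lemma \ref{lem:linear}(c), and use \eqref{eq:D} with $\tau-\tau_r=e+\kappa/r$. We obtain
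\[
R\ge R_r+\Omega(e+\gamma s^{-2})-O(s^{-3}).
\]
By \eqref{eq:setting}, it follows that $e=O(s^{-3})$, $\gamma=O(1/s)$ and $R_*\ge R_r-O(s^{-3})$.

The last inequality gives $r(R_*-1)\ge1-O(1/s)$. If $y>1/2$, then Lemma \ref{lem:target}(i) gives $r(R_*-1)\le4y(1-y)+O(1/s)$. Hence $y\le1/2+O(s^{-1/2})$.

We now repeat the estimate with this information. Since $P\le r-1+\gamma$,
\[
\mu(X)\ge1-\tau P\ge1/r-O(s^{-2}).
\]
All vertices of $X$ are good, so $g\le g_s\le\gamma$ on $X$. By \eqref{eq:oneminusT},
\[
\Gamma\le(1-T)-\int_X(1-g)^2\le\frac{2y-1}r+O(s^{-2})\le O(s^{-3/2}).
\]
Moreover $X\subseteq\Nb(u)$, because $|J(u)|=2$. So \eqref{eq:stuck} and Lemma \ref{lem:linear}(a) give
\[
re\ge\tau-t_u\ge(1-O(1/s))\,\mu(X)\,\tau(1-\gamma)\ge(1-O(1/s))\,r^{-2}.
\]
Now \eqref{eq:excess}, Lemma \ref{lem:linear}(c) and \eqref{eq:D} yield
\[
r^3(R-R_r)\ge\sigma-y^2-O(s^{-1/2})\ge\tfrac14-O(s^{-1/2}).
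\]
This contradicts \eqref{eq:setting}.
\end{proof}

\begin{lemma}[Critical graphs]\label{lem:close}
We have $R\to R_*(\kappa^*)$. Along a subsequence, $G$ is $p$-close for some $p$ with $R_p(\kappa^*)=R_*(\kappa^*)$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which the index $p$ of Lemma \ref{lem:level} is constant. We have $\tau T-q_p=\tau(T-T_p)+T_p(\tau-\tau_p)$. So Lemma \ref{lem:linear}(c), \eqref{eq:D} and \eqref{eq:Gamma} give
\begin{equation}\label{eq:compare}
R-R_p\ge\theta'\tau(T-T_p)+\theta''T_p(\tau-\tau_p)-O(\tau^2\Sigma),
\end{equation}
with $\theta',\theta''=1+O(1/s)$. By \eqref{eq:U},
\[
T_p(\tau-\tau_p)=\tau_p(p\tau-T_p)\ge\tau_p(\xi+\tau\delta_1-\tau\delta_2/j).
\]
Together with \eqref{eq:T}, this gives
\[
R-R_p\ge\theta''\tau_p\xi+\tau(\theta''\tau_p-\theta'\kappa)\delta_1+\tau(\theta'\kappa-\theta''\tau_p/j)\delta_2-O(\tau^2\Sigma).
\]
Here $\tau_p\ge1/s=\Omega(\tau)$. By Lemma \ref{lem:bad}, we also have $\tau_p-\kappa=\sigma/p=\Omega(\kappa)$, $\tau_p/j\le0.8\kappa$ and $\tau\ge1/(2s)$. Hence
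\[
R\ge R_p+\Omega(\Sigma/s).
\]
By \eqref{eq:setting}, $\Sigma=o(1)$ and $R\to R_p(\kappa^*)=R_*(\kappa^*)$. Then \eqref{eq:U} and \eqref{eq:Gamma} give $\mu(U)=T_p+o(1)$ and $T=T_p+o(1)$. Also \eqref{eq:U} and \eqref{eq:compare} give $\tau=\tau_p+o(1)$.

Each of $\int_Ct$, $\int_U(1-g)$ and $\int(\tau g-t)$ is $o(1)$. Since every $x_v$ lies in $[1/2,1]$, we can discard $o(\lambda)$ vertices, and hence $o(\lambda^2)$ edges, so that the following hold.
\begin{itemize}
\item Each remaining $v\in C$ has $t_v=o(1)$.
\item Each remaining $v\in U$ has $g(v)=1-o(1)$, $t_v=\bar t+o(1)$ and $\mu(C\cap\Nb(v))=o(1)$.
\end{itemize}
Then $|C|=(\bar a+o(1))\lambda$ and $|U|=(p\bar b+o(1))\lambda$. Every vertex of $U$ has $(\bar b+o(1))\lambda$ non-neighbors in $U$.

A $K_{p+1}$ in $U$ would extend greedily through $C$ to a $K_s$ of $g$-weight at least $p+1-o(1)$. Lemma \ref{lem:linear}(b) would then give $T\ge T_p+\kappa-o(1)$, which is false. So $G[U]$ is $K_{p+1}$-free, and Proposition \ref{prop:known}(iii) shows that $G$ is $p$-close.
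\end{proof}

We now drop the assumption of criticality.

\begin{lemma}[Stability]\label{lem:stability}
Let $G$ be a sequence of $kK_s$-free graphs with $k/\lambda\to\kappa^*$ and $R\le R_*(\kappa^*)+o(1)$. Assume that either $\kappa^*=0$, or $s$ is large and $\kappa^*\le\kappa_0$. Then $R\to R_*(\kappa^*)$, and along a subsequence $G$ is $p$-close for some $p$ with $R_p(\kappa^*)=R_*(\kappa^*)$.
\end{lemma}

\begin{proof}
Suppose that $\kappa^*=0$. Delete the vertices of a maximal family of disjoint copies of $K_s$. The remaining graph is $K_s$-free, and by Lemma \ref{lem:delete} its spectral radius is $(1-o(1))\lambda$. By Proposition \ref{prop:known}(i), $R\to r/(r-1)$ and only $o(m)$ edges were deleted. By Proposition \ref{prop:known}(ii), $G$ is $r$-close.

Now let $s$ be large. Define $F$ on $[0,\infty)$ to equal $R_*$ on $[0,\kappa_0]$ and to continue linearly beyond $\kappa_0$. Choose the slope so negative that $F\le R_*$ on $[0,\kappa_1]$ and $F(\kappa_1)<1$. The difference quotients of $F$ lie between two negative constants. Put
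\[
\ell=\lim_{L\to\infty}\ \inf\bigl\{R(G)-F(k/\lambda(G)):\ k\ge1,\ G\text{ is $kK_s$-free},\ \lambda(G)\ge L\bigr\}.
\]
This number is finite, and the given sequence shows that $\ell\le0$.

Take any sequence with $R-F(k/\lambda)\to\ell$. Since $R\ge1$, we may assume that $k/\lambda\to\kappa^*<\kappa_1$. We show that $\ell=0$ and that the conclusions of the lemma hold for this sequence. This suffices, because the given sequence then also satisfies $R-F(k/\lambda)\to\ell$. The first paragraph covers $\kappa^*=0$, so let $\kappa^*>0$.

Choose $\eta\to0$ so slowly that $\eta\ge\lambda^{-1/2}$, that $R-F(k/\lambda)\le\ell+\eta$, and that the infimum above with $L=\lambda/2$ is at least $\ell-\eta$. Put
\[
\theta=\sqrt\eta,\qquad \Psi(\kappa)=\frac1\eta\int_\kappa^{\kappa+\eta}F(y)\,dy,\qquad \Phi=R-\Psi(k/\lambda).
\]
Then $\Psi=F+O_*(\eta)$. The derivative $\Psi'$ lies between two negative constants and has Lipschitz constant $O_*(1/\eta)$.

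We lower $\Phi$ by a sequence of moves. For the current pair $(G,k)$ define
\[
\kappa=\frac k\lambda,\qquad\beta=-\frac{\Psi'(\kappa)}2,\qquad
\alpha=\frac{R+\beta\kappa}{1-Q}+\theta,\qquad c_v=\alpha x_v^2-\frac{d_v}\lambda .
\]
\begin{enumerate}[label=(\arabic*)]
\item If some vertex has $c_v<0$, delete it.
\item Otherwise, if some copy $K$ of $K_s$ has $\sum_{v\in K}c_v<\beta-\theta$, delete its vertices and replace $k$ by $k-1$.
\end{enumerate}
Both moves keep the graph $kK_s$-free for the current value of $k$.

As long as $\Phi$ has not increased, we have $R\le1.6$, $\kappa<\kappa_1$ and $\alpha=O_*(1)$. For fixed $m$ and $k$, the function $\Phi$ decreases in $\lambda$, with derivative $-2(R+\beta\kappa)/\lambda$. By Lemma \ref{lem:delete}, the two moves therefore change $\Phi$ by at most
\[
\frac2\lambda\bigl(c_v-(1-o(1))\theta x_v^2\bigr)\qquad\text{and}\qquad
\frac2\lambda\Bigl(\sum_{v\in K}c_v-\beta+o(\theta)\Bigr),
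\]
respectively. In move (1) we have $\alpha x_v^2<d_v/\lambda$, so the change is at most $-\theta d_v/(\alpha\lambda^2)$. In move (2) the change is at most $-\theta/\lambda$, and at most $s\alpha\lambda$ edges are deleted. So $\Phi$ falls by $\Omega_*(\theta/\lambda^2)$ for each deleted edge.

While the spectral radius is at least half its initial value, $\Phi$ can fall by only $O_*(\eta)$ in total. Up to that time, only $O_*(\theta\lambda^2)$ edges are deleted, so the spectral radius changes by $o(\lambda)$. A single move lowers it by $O_*(1)$, so it never reaches half its initial value. The process therefore ends after deleting $o(\lambda^2)$ edges and lowering $k$ by $o(\lambda)$.

Discard the isolated vertices of the final graph. Every remaining vertex has $c_v\ge0$ and hence $x_v>0$, so the graph is connected. Every $K_s$ has $c$-weight at least $\beta-\theta$, while
\[
\frac1\lambda\sum_vc_v=\beta\kappa+\theta(1-Q).
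\]
So the final graph is $\kappa'$-critical for $\kappa'=(\beta\kappa+\theta)/(\beta-\theta)$, and $\kappa'\to\kappa^*$. It satisfies
\[
R\to F(\kappa^*)+\ell\le R_*(\kappa^*)+\ell.
\]
Lemma \ref{lem:close} now shows that $\ell=0$ and gives the remaining conclusions. They pass to the original graph, since only $o(\lambda^2)$ edges were deleted.
\end{proof}

It remains to turn closeness into an exact inequality.

\begin{lemma}[Exact bound]\label{lem:exact}
Let $G$ be a $p$-close sequence of $kK_s$-free graphs without isolated vertices, with $k/\lambda\to\kappa^*$ and $R_p(\kappa^*)=R_*(\kappa^*)$. Assume that either $\kappa^*=0$, or $s$ is large and $\kappa^*\le\kappa_0$. Then eventually $2m\ge M_p(\lambda)$, with equality only if $G\cong G_p(b)$ for an integer $b$.
\end{lemma}

\begin{proof}
Put
\[
\alpha=(1-\bar a\bar b)(1+\bar b)^2,\qquad w=\bar a+p\bar b(1-\bar t)^2 .
\]
If $\kappa^*=0$, then $p=r$, $\bar a=0$ and $\bar b=1/(r-1)$. Otherwise $\bar b=O(1/s)$ by Lemma \ref{lem:target}(ii). In both cases
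\[
\kappa^*<\bar b\le\tfrac12,\qquad \bar a\bar b(1+\bar b)\le\tfrac1{10},\qquad \bar a+(p-1)\bar b=1-\bar a\bar b .
\]
If $p<r$, then $\kappa^*>0$, and Lemma \ref{lem:target}(ii) gives $\bar t\le\kappa^*\bigl(2+\frac1{2p}+O(s^{-2})\bigr)$. It follows that
\begin{equation}\label{eq:margin}
\alpha(\bar t-\bar a)<\bar a\bar b\qquad\text{if }p<r .
\end{equation}
Indeed, the left side is negative for $p\le r-2$. For $p=r-1$ it is at most $\kappa^*/s$, while the right side is at least $2\kappa^*/s$.

Differentiating \eqref{eq:model} gives $dM_p/db=2p(a+(p-1)b)$ and $p\,db/d\lambda=(1+\bar b)^2w+o(1)$. Hence
\begin{equation}\label{eq:slope}
M_p'(\lambda)=(2\alpha w+o(1))\lambda .
\end{equation}

\medskip\noindent\emph{Step 1: cleaning.}
Let $C^0$ and $V_1^0,\dots,V_p^0$ be the clique and the parts in the definition of $p$-closeness. Remove $o(\lambda)$ vertices from these sets so that each remaining vertex has the prescribed neighborhood up to $o(\lambda)$ errors. Call the vertices now in these sets \emph{typical}. If $\kappa^*=0$, take $C^0=\varnothing$. Let $\bar x$ equal $1$ on $C^0$, $1-\bar t$ on each $V_i^0$, and $0$ elsewhere. Then $\|\bar x\|^2=(w+o(1))\lambda$.

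The join has exactly one positive eigenvalue, since it is complete multipartite. Changing $o(\lambda^2)$ edges changes its adjacency matrix by $o(\lambda)$ in operator norm. So in every induced subgraph of $G$ that contains all typical vertices, the unit Perron vector $z$ satisfies
\begin{equation}\label{eq:perron}
\bigl\|z-\bar x/\sqrt{w\lambda}\bigr\|=o(1),
\end{equation}
uniformly over these subgraphs. In particular $\max_vz_v=o(1)$. For a typical vertex $v$, the eigenequation and Cauchy--Schwarz give $z_v=(\bar x_v+o(1))/\sqrt{w\lambda}$. Since $\alpha(1-\bar t)^2=\bar a+(p-1)\bar b$ and $\alpha\ge\bar a+p\bar b$, we obtain $d_v\le(\alpha w+o(1))\lambda^2z_v^2$.

Let $\theta\to0$ slowly. Repeatedly delete a vertex with $d_v>(\alpha w+\theta)\lambda^2z_v^2$, where all quantities refer to the current graph. No typical vertex is ever deleted. By Lemma \ref{lem:delete} and \eqref{eq:slope}, a deletion lowers $M_p(\lambda)$ by at most $(2\alpha w+o(1))\lambda^2z_v^2<2d_v$. So each deletion strictly lowers $2m-M_p(\lambda)$. It therefore suffices to prove the lemma for the final graph with its isolated vertices removed. We call this graph $G$ again.

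Every vertex now satisfies
\[
d_v\le(\alpha w+\theta)\lambda^2z_v^2\le(\alpha w+\theta)\,d_v\sum_{u\in N(v)}z_u^2 .
\]
By \eqref{eq:perron}, every vertex has $\Omega_*(\lambda)$ typical neighbors. So there are only $o(\lambda)$ atypical vertices. Consequently $\sum_v|x_v-\bar x_v|=o(\lambda)$, and $d_v/\lambda\le(\alpha+o(1))x_v^2$ for all $v$. In particular $\alpha x_v\ge1-o(1)$.

Put $y_v=|C^0\cap\Nb(v)|/\lambda$. Comparing $d_v$ with $x_v=\mu(N(v))$ gives
\[
d_v/\lambda=(1+\bar b)x_v-\bar a\bar b+\bar by_v+o(1).
\]
So the inequality $d_v/\lambda\le\alpha x_v^2+o(1)$ becomes
\[
(\bar t-t_v)\bigl(\alpha x_v-\bar a\bar b(1+\bar b)\bigr)\ge\bar by_v-o(1).
\]
The second factor lies in $[0.8,\alpha]$, and $t_v\ge y_v-o(1)$. Using \eqref{eq:margin}, we conclude that every vertex satisfies
\begin{equation}\label{eq:degrees}
t_v\le\bar t+o(1),\qquad\text{and}\qquad |N(v)\cap C^0|=\Omega_*(\lambda)\ \text{ if }p<r .
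\end{equation}

\medskip\noindent\emph{Step 2: a partition.}
Choose $\eta\to0$ at least as large as all the relative errors so far, including $\bigl||C^0|-(s-p)k\bigr|/\lambda$. Extend the typical sets to a partition $C,V_1,\dots,V_p$ of $V(G)$ as follows. An atypical vertex with at most $\sqrt\eta\,\lambda$ neighbors in some $V_i^0$ goes into such a set $V_i$. Every other atypical vertex goes into $C$. A vertex of $V_i$ has $o(\lambda)$ neighbors in $V_i$. By \eqref{eq:degrees}, it has $o(\lambda)$ non-neighbors outside $V_i$.

Let $\nu_i$ be the matching number of $G[V_i]$. We claim that
\begin{equation}\label{eq:barrier}
|C|+\sum_i\nu_i\le a .
\end{equation}
Suppose not, and put $l=s-p$. Fix a maximum matching in each $G[V_i]$. Call its edges, and the vertices of $C$, \emph{items}. Select exactly $lk$ items, taking as many typical vertices of $C$ as possible. Call the other selected items \emph{special}. At most $\eta\lambda$ items are special, and at most $\eta\lambda$ vertices of $C^0$ are unselected.

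Extend the special items greedily to disjoint copies of $K_s$. For a special vertex, add $l-1$ selected vertices of $C^0$ and one vertex from each $V_i^0$. For a special edge in $V_i$, add $l-1$ selected vertices of $C^0$ and one vertex from each $V_{i'}^0$ with $i'\ne i$. By the construction of the partition and \eqref{eq:degrees}, the item has at least $\sqrt\eta\,\lambda$ common neighbors in each required set. Only $O_*(\eta\lambda)$ of them are already used, belong to a special item, or miss a typical vertex chosen for the current clique. So every choice is possible.

Each of these cliques uses $l$ items. The remaining items are typical vertices of $C$, and their number is divisible by $l$. They can be partitioned into copies of $K_l$. This is trivial for $l=1$. For $l\ge2$ there are $\Omega_*(\lambda)$ of them, each with $o(\lambda)$ non-neighbors among them, and Proposition \ref{prop:known}(iv) applies.

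Extend each such $K_l$ greedily by one unused vertex from each $V_i^0$. This is possible because $|V_i^0|-k=\Omega_*(\lambda)$. We obtain $k$ disjoint copies of $K_s$, a contradiction. This proves \eqref{eq:barrier}.

\medskip\noindent\emph{Step 3: the inequality.}
Let $b=(\bar b+o(1))\lambda$ solve the second equation of \eqref{eq:model}. Put $n_0=a+pb$ and $d=n_0-b$. For each vertex define
\[
L_v=\lambda h_v=\sum_{u\in\Nb(v)}\frac{x_u}{x_v}.
\]
Then $1\le L_v\le b+o(\lambda)$ by \eqref{eq:degrees}. Also $1/(\lambda+L_v)=\mu(v)$, so these numbers sum to $1$. Since $x_u/x_v+x_v/x_u\ge2$, we have $\sum_vL_v\ge n^2-2m$.

Define
\[
\Theta=\frac{2d(\lambda+b)^2}\lambda,\qquad \Xi=\frac{b^2(2d-\lambda)}\lambda,\qquad f(L)=2n_0-L-\frac\Theta{\lambda+L}.
\]
From $n^2\ge2n_0n-n_0^2$ we get
\begin{equation}\label{eq:sumf}
2m\ge\Theta-n_0^2+\sum_vf(L_v).
\end{equation}
We use the identity
\begin{equation}\label{eq:square}
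f(L)+\frac\Xi L=\frac{(L-b)^2(2d-\lambda-L)}{L(\lambda+L)}.
\end{equation}
To verify it, multiply by $L(\lambda+L)$. The two resulting cubics have the same two leading coefficients and agree at $L=0$ and $L=-\lambda$. By \eqref{eq:model} and \eqref{eq:square},
\begin{equation}\label{eq:modelf}
M_p(\lambda)=\Theta-n_0^2+af(1)+pbf(b)=\Theta-n_0^2+af(1)-p\,\Xi .
\end{equation}

We have $2d-\lambda=(1-2\bar a\bar b+o(1))\lambda\ge0.7\lambda$. This has two consequences. First, $f(L_v)\ge-\Xi/L_v$, with equality only if $L_v=b$. Second, $f'\ge1/2$ on $[1,b+o(\lambda)]$. Hence $f(L_v)\ge f(1)$, with equality only if $L_v=1$. As $f(b)<0$, we also get $f(1)\le-(b-1)/2$.

For $v\in V_i$ we have $1/L_v=\mu(v)/t_v$ and $t_v\ge\mu(V_i)-|N(v)\cap V_i|/\lambda$. The $2\nu_i$ ends of a maximum matching meet every edge of $G[V_i]$, so $e(G[V_i])\le o(\lambda)\nu_i$. Therefore
\[
\sum_{v\in V_i}\frac1{L_v}\le1+O_*\Bigl(\frac{e(G[V_i])}{\lambda^2}\Bigr)\le1+o(1/\lambda)\,\nu_i .
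\]
In \eqref{eq:sumf}, use $f(L_v)\ge f(1)$ on $C$ and $f(L_v)\ge-\Xi/L_v$ elsewhere. Since $0<\Xi=O_*(\lambda^2)$, \eqref{eq:modelf} and \eqref{eq:barrier} give
\[
2m-M_p(\lambda)\ge(a-|C|)\frac{b-1}2-o(\lambda)\sum_i\nu_i\ge(a-|C|)\frac b3\ge0 .
\]

If equality holds, then $|C|=a$ and every $V_i$ is independent. Moreover $L_v=1$ on $C$, while on each $V_i$ we have $L_v=b$ and $\sum_{v\in V_i}1/L_v=1$. Thus every vertex of $C$ is adjacent to all other vertices, $|V_i|=b$, and $\Nb(v)=V_i$ for $v\in V_i$. So $G\cong G_p(b)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be large. Suppose that no $m_0$ gives the bound and the equality cases. Then there is a sequence of $kK_s$-free graphs without isolated vertices, none of the form $G_p(b)$, with
\[
m\to\infty,\qquad \sqrt{2m}\ge(s+\eps)k,\qquad \lambda\ge\Lambda.
\]
The last condition says that $2m\le M_p(\lambda)$ for every $p$. In particular $\lambda\to\infty$.

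If $\lambda<(s+\eps/2)k$ infinitely often, then $k\to\infty$ along those terms. By \eqref{eq:M1},
\[
2m\le\bigl((s+\eps/2)^2+3\bigr)k^2<(s+\eps)^2k^2,
\]
a contradiction. So we may assume that $k/\lambda\to\kappa^*\le\kappa_0$.

By \eqref{eq:Rp}, $R\le R_*(\kappa^*)+o(1)$. Lemmas \ref{lem:stability} and \ref{lem:exact} give an index $p$ with $2m>M_p(\lambda)$ for infinitely many terms. This contradiction proves the bound and shows that every equality graph has the stated form. Conversely, $G_p(b)$ is $kK_s$-free and has spectral radius $\Lambda_p(m)$.

For \eqref{eq:phases}, take any sequence of admissible pairs $(k,m)$ with $m\to\infty$ on which a fixed $p$ attains the maximum. As above, we may assume that $k/\Lambda\to\kappa^*\le\kappa_0$. Since $M_p(\Lambda)=2m\le M_{p'}(\Lambda)$ for all $p'$, we have $R_p(\kappa^*)=R_*(\kappa^*)$. If $\kappa^*=0$, then $p=r$ and \eqref{eq:phases} holds. Otherwise $\Lambda/k\to s+\sigma/\kappa^*$, and \eqref{eq:phases} follows from Lemma \ref{lem:target}(ii).

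Finally, fix $p$. By Lemma \ref{lem:target}(ii), it is the only index with $R_p=R_*$ at $\kappa=1/(s+p)$. Let $k\to\infty$, and choose integers $b$ with $\lambda(G_p(b))/k\to s+p$. These graphs eventually satisfy the hypotheses and attain $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The graph $G_r(b)$ is $kK_s$-free and attains the bound. If no $C_s$ works, there is a sequence of $kK_s$-free graphs without isolated vertices, none of the form $G_r(b)$, with $m/k^2\to\infty$ and $\lambda\ge\Lambda_r(m)$.

By \eqref{eq:model}, $\sqrt{2m}\le k+2\Lambda_r(m)$. So $\lambda\to\infty$ and $k/\lambda\to0$. Also $2m\le M_r(\lambda)$, so $R\le R_*(0)+o(1)$. The case $\kappa^*=0$ of Lemmas \ref{lem:stability} and \ref{lem:exact} holds for every $s\ge4$. It gives $2m>M_r(\lambda)$ for infinitely many terms, a contradiction.
\end{proof}

\section{Conclusion}

For large $s$, the fixed-size spectral problem for $kK_s$ passes through $s-1$ extremal families as $m/k^2$ grows. The first consists of split graphs, like the extremal graphs for triangles. The last is the family familiar from the fixed-order problem with bounded $k$. At each transition, the clique loses $k$ vertices and one more independent part appears.

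Two questions remain.

\begin{problem}[Small cliques]
For each $s\ge4$ not covered by Theorem \ref{thm:main}, find the range of $m/k^2$ in which $\max_p\Lambda_p(m)$ bounds the spectral radius of $kK_s$-free graphs.
\end{problem}

\begin{problem}[Remaining sizes]
Determine the exact maximum when the optimal $b$ is not an integer, and when $\binom{sk-1}2<m<(s+\eps)^2k^2/2$.
\end{problem}

\end{document}
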